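\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsfonts,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sf}{\mathbb{S}}
\newcommand{\III}{I\!I\!I}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\spa}{span}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Ric}{Ric}

\begin{document}

\title{Submanifolds with isometric Gauss maps\\
in codimension two: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Dajczer, Jimenez and Vlachos proved that two non-minimal isometric
Euclidean submanifolds of codimension two with the same third
fundamental form extend, locally and under mild assumptions, to a pair
of isometric hypersurfaces. They also described the submanifolds whose
extension is minimal. We give a short proof of their theorem. The
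extension comes from the Beez--Killing argument applied to the
differential of one normal vector field, and the description from a
separation of variables. An example shows that the description needs a
correction: if the extensions are surface-like, both of them must be
assumed minimal.
\end{abstract}

Can a Euclidean submanifold be bent without changing the metric induced
by its Gauss map? For an isometric immersion $f\colon M^n\to\R^{n+p}$,
that metric is the third fundamental form $\III_f$, represented by the
sum of the squares of the shape operators of an orthonormal normal frame
\cite{Ob}. Accordingly, two isometric immersions
$f,g\colon M^n\to\R^{n+p}$ are said to have \emph{isometric Gauss maps}
if $\III_f=\III_g$.

Dajczer and Gromoll described the pairs with the same Gauss map in
\cite{DG0}, and answered the question for hypersurfaces in \cite{DG1}.
In codimension two, surfaces were treated by Vlachos \cite{Vl}, and
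dimension $n\geq 3$ by Dajczer, Jimenez and Vlachos \cite{DJV}. The
purpose of this note is to give a short proof of the theorem in
\cite{DJV} and to correct one point of its statement. The theorem
involves the following family, taken from that paper.
\vspace{1ex}

\noindent\underline{\bf Examples}: For $2\leq p\leq n-1$, take isometric
minimal hypersurfaces $f_1,g_1\colon L^p\to\Sf^{p+1}\subset\R^{p+2}$ of
rank two, that is, with exactly two nonzero principal curvatures. Take
also a hypersurface $h=(h_0,h_1)\colon N^{n-p}\to\R^{n-p}\oplus\R$ with
$h_1>0$ and unit normal $(\eta_0,\eta_1)$. Then
$$
f=(h_0,h_1f_1)\quad\text{and}\quad g=(h_0,h_1g_1)
$$
are isometric immersions of the warped product $N^{n-p}\times_{h_1}L^p$
into $\R^{n+2}$. Their unit normal fields $(\eta_0,\eta_1f_1)$ and
$(\eta_0,\eta_1g_1)$ are parallel in the normal connections and have the
same shape operator, while the normals orthogonal to these have
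traceless shape operators. As recalled at the start of Section 1, this
implies that the Gauss maps are isometric.
\vspace{1ex}

The statement also uses the language of deformable hypersurfaces, for
which we refer to \cite{DFT} and Chapter 11 of \cite{DT}. Let
$F\colon\tilde M^{n+1}\to\R^{n+2}$ have rank two and shape operator
$A^F$. Its relative nullity distribution $\tilde\Delta=\ker A^F$ has
totally geodesic leaves, which $F$ maps onto open parts of affine
subspaces. For $T\in\tilde\Delta$, the splitting tensor is the
endomorphism $C_TX=-(\nabla_XT)_{\tilde\Delta^\perp}$ of
$\tilde\Delta^\perp$, and the Codazzi equation gives
\begin{equation}\label{cod}
\nabla_TA^F=A^FC_T=C_T^tA^F\quad\text{on }\tilde\Delta^\perp.
\end{equation}
One calls $F$ a \emph{Sbrana--Cartan hypersurface} if it has an
isometric deformation that is congruent to it on no open set. It is
\emph{surface-like} if it is part of a cylinder over a surface in $\R^3$
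or over the cone of a surface in $\Sf^3$; in that case every $C_T$ is a
multiple of $I$. It is of \emph{elliptic type} if it is nowhere
surface-like and $\tilde\Delta^\perp$ carries a tensor $J$ with
$J^2=-I$, $\nabla_TJ=0$ and $C_T\in\spa\{I,J\}$ for all
$T\in\tilde\Delta$. We quote two classical facts.
\begin{itemize}
\item[(S1)] If every $C_T$ is a multiple of $I$, then $F$ is locally
surface-like (\cite{DFT}, Lemma 6).
\item[(S2)] Away from a closed nowhere dense set, a Sbrana--Cartan
hypersurface of elliptic type locally belongs to the \emph{discrete
class} or to the \emph{continuous class}. Up to congruence, it has
exactly one deformation in the first case and a one-parameter family of
them in the second. The class is read off from the Gauss image, so the
exceptional set is a union of leaves of $\tilde\Delta$ (\cite{DFT}; see
also \cite{DJ}).
\end{itemize}

We say that $f$ is \emph{locally extrinsically irreducible} if on no open
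set it is a product of immersions of two Riemannian factors into
orthogonal subspaces. An \emph{isometric extension} of $f$ and $g$ is a
pair of isometric immersions $F,G\colon\tilde M^{n+1}\to\R^{n+2}$ of a
Riemannian manifold that contains $M^n$ isometrically, such that
$F|_M=f$ and $G|_M=g$. Extensions that agree near $M^n$ are identified.

\begin{theorem}\label{main}
Let $f,g\colon M^n\to\R^{n+2}$, $n\geq3$, be isometric immersions with
isometric Gauss maps that are congruent on no open set. Suppose that
$M^n$ has no flat points and that $f$ is nowhere minimal and locally
extrinsically irreducible. Then $M^n$ has an open dense subset on each
connected component of which the following holds.
\vspace{1ex}

\noindent $(i)$ The pair $f,g$ has a unique isometric extension $F,G$.
These are non-congruent Sbrana--Cartan hypersurfaces, both surface-like
or both of elliptic type. In the elliptic case, the deformations of $f$
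with isometric Gauss map are exactly the restrictions of the isometric
deformations of $F$. Thus either $g$ is the only one, or $F$ is in the
continuous class and $g$ is any member of the resulting one-parameter
family.
\vspace{1ex}

\noindent $(ii)$ Suppose that $F$ is minimal and, if it is surface-like,
that $G$ is minimal too. Then, up to rigid motions, either
\begin{itemize}
\item[(a)] $f=(h_0,h_1f_1)$ and $g=(h_0,h_1g_1)$ are as in the Examples,
and $F,G$ are open parts of cylinders over the cones of $f_1,g_1$, or
\item[(b)] $f$ and $g$ are minimal hypersurfaces of rank two of a sphere
$\Sf^{n+1}(r)$, and $F,G$ are open parts of their cones.
\end{itemize}
\end{theorem}

In \cite{DJV}, part $(ii)$ is stated without the clause about $G$. In
that form it is false, as we show in Section 2. Since both (a) and (b)
imply that $G$ is minimal, the clause removes only pairs for which the
conclusion fails. Hence Theorem \ref{main} covers every case in which
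the original statement is true.

The proof in \cite{DJV} uses flat bilinear forms, distinguishes cases
according to the normal connections, and computes the extensions in
adapted frames. For $(ii)$ it studies the derivatives of all orders of a
normal field $\xi$, builds a spherical distribution with totally
geodesic complement, and applies decomposition theorems, among them
N\"olker's \cite{No}. Here the classical Beez--Killing argument is
applied to the whole differential $d\xi$. This yields the extension and
its complex structure with no cases and no frame computations. The
warped product then comes from the single identity \eqref{sep} and the
constant rank theorem. Facts (S1) and (S2) serve only to name the type
of $F$ and to count its deformations, as they do in \cite{DJV}.

From \cite{DJV} we keep the normal frames, the formula for the
extension, the plan of the uniqueness argument, and the distribution $D$
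and subspace $V$ used for $(ii)$. Extending a pair of immersions by
means of a parallel bundle isometry is the method of Dajczer and Florit
\cite{DF}. The commutation argument with the splitting tensor is
standard in the Sbrana--Cartan theory \cite{DFT}.

\section{The proof}

It suffices to find, inside any nonempty open set, a nonempty connected
open set on which the conclusions hold, because the union of a maximal
disjoint family of such sets is dense. We therefore shrink $M^n$
whenever convenient.

Let $\alpha_f$ and $H_f$ be the second fundamental form and the mean
curvature vector of $f$. The Gauss equation gives
$\Ric=n\la\alpha_f,H_f\ra-\III_f$. Thus $\III_f=\III_g$ if and only if
$\la\alpha_f,H_f\ra=\la\alpha_g,H_g\ra$, and taking traces then gives
$\|H_f\|=\|H_g\|$. Since $H_f\neq0$, the condition amounts to the
existence of orthonormal normal frames $\{\eta,\xi\}$ of $f$ and
$\{\bar\eta,\bar\xi\}$ of $g$ whose shape operators satisfy
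\begin{equation}\label{frames}
A_\eta=\bar A_{\bar\eta}\quad\text{and}\quad
\tr A_\xi=\tr\bar A_{\bar\xi}=0.
\end{equation}
We take $\eta=H_f/\|H_f\|$ and write $A=A_\eta$, $B=A_\xi$ and
$\bar B=\bar A_{\bar\xi}$. Then $\tr A>0$, and $\III_f=\III_g$ reads
$B^2=\bar B^2$.

Consider the bundles $E=\xi^\perp$ and $\bar E=\bar\xi^\perp$ of rank
$n+1$ over $M^n$, with the connections induced from $\R^{n+2}$. Let
$\tau\colon E\to\bar E$ be the isometry given by $\tau f_*=g_*$ and
$\tau\eta=\bar\eta$. The connection of $E$ is
$$
\nabla^E_Xf_*Y=f_*\nabla_XY+\la AX,Y\ra\eta,\qquad
\nabla^E_X\eta=-f_*AX,
$$
and that of $\bar E$ is given by the same formulas. Hence $\tau$ is
parallel. Define $E$-valued one-forms by
$$
\omega=-d\xi\quad\text{and}\quad\bar\omega=-\tau^{-1}d\bar\xi.
$$
Their components in $f_*TM$ are $f_*B$ and $f_*\bar B$. For
$s\in\Gamma(E)$ we have
\begin{equation}\label{ds}
ds=\nabla^Es+\la\omega,s\ra\xi\quad\text{and}\quad
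d(\tau s)=\tau\nabla^Es+\la\bar\omega,s\ra\bar\xi.
\end{equation}
Differentiating the first equation shows that the curvature of
$\nabla^E$ on $X,Y$ is $\omega X\wedge\omega Y$. The second gives the
same with $\bar\omega$. Therefore
\begin{equation}\label{wedge}
\omega X\wedge\omega Y=\bar\omega X\wedge\bar\omega Y
\quad\text{for all }X,Y.
\end{equation}

We need three lemmas. The first is the linear algebra behind the
Beez--Killing rigidity theorem.

\begin{lemma}\label{alg}
Let $\omega,\bar\omega$ be linear maps that satisfy \eqref{wedge}, with
$\rank\omega\geq2$. Then they have the same kernel and the same image.
If $\rank\omega\geq3$, then $\bar\omega=\pm\omega$.
\end{lemma}

\begin{proof}
The kernel of $\omega$ consists of those $X$ with
$\omega X\wedge\omega Y=0$ for all $Y$, and its image is the sum of the
planes of the nonzero bivectors $\omega X\wedge\omega Y$. The same holds
for $\bar\omega$, whose rank is also at least two. So
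$\bar\omega=\Phi\omega$, where $\Phi$ is an automorphism of the common
image with $\Phi u\wedge\Phi v=u\wedge v$. In particular $\Phi$ preserves
every plane. In dimension at least three it then preserves every line,
so it is a multiple of $I$, and hence $\Phi=\pm I$.
\end{proof}

\begin{lemma}\label{two}
After shrinking $M^n$, the maps $B,\bar B,\omega,\bar\omega$ have rank
two and a common kernel $\Delta$, and $\omega,\bar\omega$ have a common
image $\Omega$. On the plane $\Delta^\perp$ we have
$$
\bar\omega=\omega R\quad\text{and}\quad\bar B=BR,\qquad
R=\cos\theta\,I+\sin\theta\,J,\quad\sin\theta\neq0,
$$
where $J$ is the rotation by a right angle. In particular, $B$ and
$\bar B$ form a basis of the traceless symmetric endomorphisms of
$\Delta^\perp$.
\end{lemma}

\begin{proof}
Suppose that $\bar\omega=\pm\omega$ on a connected open set, and extend
$\tau$ by $\tau\xi=\pm\bar\xi$. By \eqref{ds} and the definition of
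$\bar\omega$, this extension commutes with $d$. It is thus a constant
orthogonal map with $dg=\tau\,df$, and $f,g$ are congruent there,
contrary to the assumption.

Suppose that $B=0$ on an open set. There $\omega=\psi\eta$ for a
one-form $\psi$, and the tangent part of $d\omega=0$ is
$\psi(X)AY=\psi(Y)AX$. Since there are no flat points, $\rank A\geq2$,
and so $\omega=0$. As $\bar B^2=B^2=0$, we get $\bar\omega=0$ in the same
way, and we are back in the excluded case.

We may therefore assume that $\bar\omega\neq\pm\omega$ and $B\neq0$ at
every point. Since $B$ is symmetric and traceless,
$\rank\omega\geq\rank B\geq2$. By Lemma \ref{alg}, the maps
$\omega,\bar\omega$ have rank two, a common kernel $\Delta$ and a common
image, and then $\ker B=\Delta$. Thus $\bar\omega=\omega R$ for an
automorphism $R\neq\pm I$ of $\Delta^\perp$, and taking tangent parts
gives $\bar B=BR$. On $\Delta^\perp$, the traceless symmetric maps $B$
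and $\bar B$ have the same square, so they are the same positive
multiple of two reflections. Hence $R=B^{-1}\bar B$ is a rotation.
\end{proof}

\begin{lemma}\label{split}
Let $(\phi_1,\phi_2)$ be an immersion of $M^n$ with
$\rank d\phi_i\leq n_i$, where $n_1+n_2=n$. Then locally
$M^n=M_1^{n_1}\times M_2^{n_2}$ as a smooth manifold, with $\phi_i$ an
immersion of the factor $M_i$.
\end{lemma}

\begin{proof}
The kernels of $d\phi_1$ and $d\phi_2$ have dimensions at least $n_2$
and $n_1$ and meet trivially. So they are complementary and the ranks
are exactly $n_1$ and $n_2$. Now apply the constant rank theorem to each
$\phi_i$.
\end{proof}

\noindent\emph{Proof of Theorem \ref{main}:} Let $\Lambda$ be the
orthogonal complement of $\Omega$ in $E$. By \eqref{ds}, a section $s$
of $E$ lies in $\Lambda$ if and only if $ds$ takes values in $E$. Since
$\bar\omega$ also has image $\Omega$, we obtain
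\begin{equation}\label{key}
d(\tau s)=\tau\,ds\quad\text{for all }s\in\Gamma(\Lambda).
\end{equation}

\noindent\emph{The extension.} The bundle $\Lambda$ has rank $n-1$ and
meets $f_*TM$ in $f_*\Delta$, which has rank $n-2$. Hence there is a
unique $X_0\in\Gamma(\Delta^\perp)$ such that $Z=f_*X_0+\eta$ lies in
$\Lambda$. On $\tilde M=M^n\times(-\epsilon,\epsilon)$ define
\begin{equation}\label{ext}
F=f+tZ\quad\text{and}\quad G=g+t\,\tau Z,
\end{equation}
and identify $M^n$ with $M^n\times\{0\}$. By \eqref{key}, $dF$ takes
values in $E$ and $dG=\tau\,dF$. At $t=0$ the map $dF$ is onto $E$. So,
after shrinking, $F$ and $G$ are immersions that induce the same metric,
with unit normals $\xi$ and $\bar\xi$ independent of $t$. The unit normal
$\nu=\partial_t-X_0$ of $M^n$ in $\tilde M$ satisfies $F_*\nu=\eta$.

Pulling $\omega$ and $\bar\omega$ back to $\tilde M$, we have
$F_*A^F=\omega$ and $F_*A^G=\bar\omega$. Thus both hypersurfaces have
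rank two and relative nullity
$\tilde\Delta=\Delta\oplus\spa\{\partial_t\}$, with
$F_*\tilde\Delta^\perp=\Omega$ and $F_*\tilde\Delta=\Lambda$. Both
$\Delta^\perp$ and $\tilde\Delta^\perp$ are complements of
$\tilde\Delta$. We identify them linearly with $T\tilde M/\tilde\Delta$,
and so let $J$ and $R$ act on $\tilde\Delta^\perp$. Then Lemma \ref{two}
says that
$$
A^G=A^FR.
$$
As $R\neq\pm I$, the immersions $F$ and $G$ are congruent on no open
set. Hence they are Sbrana--Cartan hypersurfaces.
\vspace{1ex}

\noindent\emph{Uniqueness.} Let $F',G'$ be any isometric extension, and
let $\nu'$ be a unit normal of $M^n$ in their domain. The normal fields
$F'_*\nu'=a\eta+c\xi$ and $G'_*\nu'=\bar a\bar\eta+\bar c\bar\xi$ have the
same shape operator, so $aA+cB=\bar aA+\bar c\bar B$. Taking traces gives
$a=\bar a$, and then $c=\bar c=0$ because $B$ and $\bar B$ are
independent. Thus, along $M^n$, we have $G'_*=\tau F'_*$, and $\xi$ and
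$\bar\xi$ are normal to $F'$ and $G'$.

It follows that $\rank A^{F'}\geq2$ and $A^{G'}\neq\pm A^{F'}$ along
$M^n$, and hence near $M^n$. By the Gauss equation and Lemma \ref{alg},
both operators have rank two and the same kernel there. Along $M^n$ the
image of $F'_*A^{F'}$ is $\Omega$, so $(F'_*)^{-1}Z$ lies in that kernel.
The geodesics with these initial velocities stay in leaves of relative
nullity, so $F'$ and $G'$ map them to the lines \eqref{ext}. They are
transverse to $M^n$ and fill a neighborhood of it, on which therefore
$F'=F$ and $G'=G$.
\vspace{1ex}

\noindent\emph{The type.} The hypersurfaces $F$ and $G$ have the same
splitting tensor, and \eqref{cod} applied to both gives
$$
A^FRC_T=C_T^tA^FR=A^FC_TR\quad\text{and}\quad
A^F\nabla_TR=A^F(RC_T-C_TR).
$$
Hence $C_T$ commutes with $R$, and $\nabla_TR=0$. Since
$\sin\theta\neq0$, it follows that $C_T\in\spa\{I,J\}$ and $\nabla_TJ=0$.

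If some $C_T$ is not a multiple of $I$ at a point of $M^n$, we shrink so
that this happens at every point of $\tilde M$. Then $F$ and $G$ are of
elliptic type, and
\begin{equation}\label{span}
\spa\{I,\,C_T:T\in\tilde\Delta\}=\spa\{I,J\}.
\end{equation}
Otherwise all $C_T$ are multiples of $I$ at $t=0$. This means that, for
every $s\in\Gamma(\Lambda)$, the component $(ds)_\Omega$ is a multiple of
$(df)_\Omega$. Taking $s=Z$ shows that the nonzero form $(dF)_\Omega$ is
such a multiple for every $t$. Hence each $(ds)_\Omega$ is a multiple of
$(dF)_\Omega$, that is, all $C_T$ are multiples of $I$ throughout
$\tilde M$. By (S1), after shrinking, $F$ and $G$ are surface-like.
\vspace{1ex}

\noindent\emph{The deformations.} Assume that $F$ is of elliptic type.
Let $\hat g$ be any isometric immersion with $\III_{\hat g}=\III_f$, and
define $\hat\tau$ and $\hat\omega$ as for $g$. By \eqref{wedge} and
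Lemma~\ref{alg}, the image of $\hat\omega$ is $\Omega$. So \eqref{key}
holds for $\hat\tau$, and $\hat g+t\,\hat\tau Z$ is isometric to $F$.

Conversely, let $\hat G\colon\tilde M\to\R^{n+2}$ be an isometric
immersion and put $\hat g=\hat G|_M$. By the Gauss equation and Lemma
\ref{alg}, $\ker A^{\hat G}=\tilde\Delta$. By \eqref{cod} and
\eqref{span}, $A^{\hat G}J$ is symmetric. Hence the second fundamental
form of $\hat G$ takes opposite values on $(X,X)$ and $(JX,JX)$ for
$X\in\Delta^\perp$. So the shape operator of $\hat g$ in the direction
normal to $\hat G$ is traceless. In the direction $\hat G_*\nu$ it is the
shape operator of $M^n$ in $\tilde M$, namely $A$. Thus \eqref{frames}
holds for $\hat g$, and $\III_{\hat g}=\III_f$. Moreover, the $t$-lines
are geodesics tangent to $\tilde\Delta$, so
$\hat G=\hat g+t\,\hat\tau Z$.

Restriction to $M^n$ is therefore a bijection between the two sets of
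deformations, and it respects congruence. The exceptional set in (S2) is
a union of $t$-lines, so we can avoid it by shrinking $M^n$. This proves
$(i)$.
\vspace{1ex}

\noindent\emph{The minimal case.} If $F$ is minimal and of elliptic
type, then $\tr(A^FC_T)=T(\tr A^F)=0$ by \eqref{cod}, and \eqref{span}
gives $\tr A^G=\tr(A^FR)=0$. So the assumption in $(ii)$ always makes
both $F$ and $G$ minimal. Since $X_0+\nu\in\tilde\Delta$ and
$\tr B=\tr\bar B=0$, along $M^n$ we have
\begin{equation}\label{traces}
\tr A^F=\la A^F\nu,\nu\ra=\la BX_0,X_0\ra\quad\text{and}\quad
\tr A^G=\la\bar BX_0,X_0\ra.
\end{equation}
By the last assertion of Lemma \ref{two}, these vanish together only if
$X_0=0$. Hence $\eta=Z\in\Gamma(\Lambda)$, so $\eta$ and $\bar\eta$ are
parallel in the normal connections. By the Ricci equation, $A$ commutes
with $B$ and $\bar B$. Thus $A=bI$ on $\Delta^\perp$ for some function
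$b$.

Shrink so that $D=\ker(A-bI)\supset\Delta^\perp$ has constant rank, and
so that $b$ vanishes everywhere or nowhere. Take the exterior derivative
of $d\eta+b\,df=-f_*(A-bI)$ on $X,Y\in\Gamma(D)$. This gives
$$
X(b)Y-Y(b)X=(A-bI)[X,Y].
$$
The left side lies in $D$ and the right side in $D^\perp$, so both
vanish. Hence $D$ is integrable and, as $\rank D\geq2$, the function $b$
is constant along $D$. Then so is the map $\zeta=\eta+bf$. On the other
hand, $\xi$ and the support function $\gamma=\la f,\xi\ra$ are constant
along $\Delta=\ker d\xi$.

Choose local submersions $u$ and $v$ whose fibers are the leaves of
$\Delta$ and $D$. Since $\Delta+D=TM$, the pair $(u,v)$ is part of a
coordinate system, and we shrink $M^n$ to a coordinate box. Now
$\la\eta,\xi\ra=0$ becomes
\begin{equation}\label{sep}
\la\zeta(v),\xi(u)\ra=b(v)\gamma(u),
\end{equation}
where $u$ and $v$ vary independently. If $b\neq0$, translate $f$ so that
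$\zeta(v_0)=0$ for one value $v_0$. Then \eqref{sep} gives $\gamma=0$.
So, whether or not $b$ vanishes, the right side of \eqref{sep} is zero,
and $\zeta$ is orthogonal to the fixed subspace $V=\spa\xi(M)$. Note that
$V$ contains $\xi$ and $\Omega=f_*\Delta^\perp$. Put $\dim V=p+2$ and
split $f=(h_0,f_V)$ and $\eta=(\eta_0,\eta_V)$ according to
$\R^{n+2}=V^\perp\oplus V$. We have shown that
$$
\eta_V=-bf_V.
$$

Suppose that $b=0$. Then $\eta\in V^\perp$ is orthogonal to $dh_0$, and
$\xi\in V$ is orthogonal to $df_V$. Hence $\rank dh_0\leq n-p-1$ and
$\rank df_V\leq p+1$. By Lemma \ref{split}, $f$ is locally a product of
hypersurfaces of $V^\perp$ and $V$. The second factor is not a point
since $\dim V\geq3$. Nor is the first, for otherwise $\eta$ would be
constant and $A=0$. This contradicts irreducibility.

Therefore $b\neq0$ and $\gamma=0$. The map $f_V$ vanishes on no open set,
because $f_*\Delta^\perp\subset V$. After shrinking we can write
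$f_V=h_1f_1$ with $h_1>0$ and $\|f_1\|=1$. Put $h=(h_0,h_1)$. The
equations $\la df,\eta\ra=0$ and $\la f,\xi\ra=\la df,\xi\ra=0$ become
$$
\la dh,(\eta_0,-bh_1)\ra=0\quad\text{and}\quad
\la f_1,\xi\ra=\la df_1,\xi\ra=0.
$$
Thus $\rank dh\leq n-p$ and $\rank df_1\leq p$. Since $f$ factors through
$(h,f_1)$, this pair is an immersion. By Lemma \ref{split}, locally
$M^n=N^{n-p}\times L^p$, where $h$ immerses $N^{n-p}$ in
$V^\perp\oplus\R$, and $f_1$ immerses $L^p$ in the unit sphere of $V$ with
unit normal $\xi$. Then $f=(h_0,h_1f_1)$ and $B=0\oplus h_1^{-1}A^{f_1}$.
So $f_1$ is minimal of rank two, and $p\geq2$. If $p<n$, then $f$ is as
in (a). If $p=n$, then $h_1$ is a constant $r$, and $f$ is as in (b).

To describe $g$, observe that $f$, $f_1$ and the constant vectors
$e\in V^\perp$ are sections of $\Lambda$, because they and their
differentials are orthogonal to $\xi$. By \eqref{key}, each $\tau e$ is
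constant and $d(\tau f)=dg$. After a rigid motion of $g$, we may assume
that $\tau$ is the identity on $V^\perp$ and that $g=\tau f$. Then
$g=(h_0,h_1g_1)$, where $g_1=\tau f_1$ takes values in the unit sphere of
$V$. By \eqref{key} again, $dg_1=\tau\,df_1$. So $g_1$ is an immersion of
$L^p$ isometric to $f_1$, with unit normal $\bar\xi$. It is minimal of
rank two because $\bar B=0\oplus h_1^{-1}A^{g_1}$. Finally, \eqref{ext}
reads
$$
F=\big(h_0+t\eta_0,\,(1-tb)h_1f_1\big)\quad\text{and}\quad
G=\big(h_0+t\eta_0,\,(1-tb)h_1g_1\big).
$$
Being $(n+1)$-dimensional immersions, these are open parts of the
products of $V^\perp$ with the cones of $f_1$ and $g_1$. In case (b) we
have $V^\perp=0$. This proves $(ii)$.\qed

\section{Some comments}

\noindent $(1)$ Irreducibility was used only to exclude $b=0$, so part
$(i)$ holds without it. Moreover, \eqref{traces} and the argument that
follows it show that $F$ and $G$ are both minimal exactly when
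$H_f/\|H_f\|$ is parallel in the normal connection. This is the case in
which \cite{DJV} derives the alternatives (a) and (b).
\vspace{1ex}

\noindent $(2)$ The minimality of $F$ alone does not imply (a) or (b).
Our example uses a classical bending of the helicoid onto a surface of
revolution. For $0\leq u<1$ put $\rho=\sqrt{1+u^2}$ and $w=\sqrt{1-u^2}$.
Define $z(u)$ and $\sigma(u)$ by $z'=w/\rho$, $\sigma'=\rho/w$ and
$z(0)=\sigma(0)=1$. The surfaces
$$
P=(u\cos v,\,u\sin v,\,v),\qquad
Q=\Big(\sqrt2\,\rho\cos\frac{v}{\sqrt2},\,
\sqrt2\,\rho\sin\frac{v}{\sqrt2},\,z\Big)
$$
both induce the metric $du^2+\rho^2dv^2$. For suitable unit normals $\xi$
and $\bar\xi$, their second fundamental forms are
$$
\frac{2}{\rho}\,du\,dv\quad\text{and}\quad
\frac{\sqrt2}{\rho^2w}\,du^2-\frac{w}{\sqrt2}\,dv^2.
$$
So $P$ is minimal and $Q$ is not. For $y\in\Sf^{n-2}\subset\R^{n-1}$ and
small $u>0$, define immersions into $\R^{n+2}$ by
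$$
f(u,v,y)=(P,\sigma y)\quad\text{and}\quad g(u,v,y)=(Q,\sigma y).
$$
Both induce the metric $(2/w^2)\,du^2+\rho^2dv^2+\sigma^2dy^2$. The fields
$\eta=(-\rho P_u,wy)/\sqrt2$ and $\bar\eta=(-\rho Q_u,wy)/\sqrt2$ complete
$\xi$ and $\bar\xi$ to orthonormal normal frames. In an orthonormal frame
adapted to $u,v,y$ we find
$$
A_\eta=\bar A_{\bar\eta}=\lambda I_2\oplus\kappa I_{n-2},\qquad
B=\begin{bmatrix}0&\mu\\ \mu&0\end{bmatrix}\oplus0,\qquad
\bar B=\begin{bmatrix}\mu&0\\ 0&-\mu\end{bmatrix}\oplus0,
$$
where $\lambda=u/(\sqrt2\rho)$, $\kappa=-w/(\sqrt2\sigma)$ and
$\mu=w/(\sqrt2\rho^2)$.

Since $B^2=\bar B^2$, the Gauss maps are isometric. For small $u>0$ we
have $\tr A_\eta\neq0$, so $f$ is nowhere minimal, and $\eta,\bar\eta$
span the mean curvature directions. As $\bar B\neq\pm B$, the immersions
are congruent on no open set. The curvature operator of $M^n$ is
diagonal, with entries among $\lambda^2-\mu^2$, $\lambda\kappa$ and
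$\kappa^2$, and these are nonzero for small $u>0$. Hence $M^n$ has no flat
points and no open subset of it is a Riemannian product. Thus all the
general assumptions of Theorem \ref{main} hold.

The unique extension is $F=P\times\mathrm{id}$ and
$G=Q\times\mathrm{id}$, where $\mathrm{id}$ is the identity of $\R^{n-1}$.
Here $F$ is minimal. However, $|\la\partial_v\eta,\xi\ra|=1/\sqrt2$, so
$H_f/\|H_f\|$ is nowhere parallel, whereas it is parallel in both (a) and
(b).
\vspace{1ex}

\noindent $(3)$ It is noted in \cite{DJV} that no example was known of a
pair covered by part $(i)$ but not of the form described in part $(ii)$.
The pair just constructed is one, in every dimension $n\geq3$. Its
extension is surface-like, and we do not know an example of elliptic
type.

\end{document}
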